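\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\lang}{\longrightarrow}

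\title{\bf Zero-Cycles and Suslin Homology modulo $p$\\ over Separably Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a proper, possibly singular, scheme over a separably closed field $k$ of characteristic $p>0$. The field $k$ need not be perfect. We denote by $z_q(X,\bullet)$ Bloch's complex of cycles of dimension $q$, and by $\CH_q(X,i,\Z/m)$ its homology with coefficients in $\Z/m$, where $m=0$ is allowed. For smooth $X$, let $\nu_r^n=W_r\Omega^n_{X,\log}$ be the logarithmic de Rham--Witt sheaf, formed with absolute differentials. Our main result computes the zero-cycles on $X$ by \'etale cohomology:

\begin{theorem}\label{main}
For $q\le 0$ and all $i$ and $m$, the change of topology map
\[
\CH_q(X,i,\Z/m)\lang H^{-i}_\et\big(X,z_q(-,\bullet)/m\big)
\]
is an isomorphism. In particular, if $X$ is smooth of pure dimension $d$, then
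\[
\CH^n(X,i,\Z/p^r)\cong H^{n-i}_\et(X,\nu^n_r)\qquad\text{for all } n\ge d,
\]
and $\CH_0(X)/p^r\cong H^d_\et(X,\nu_r^d)$.
\end{theorem}

The prime-to-$p$ part goes back to Suslin and Voevodsky \cite{SV}, \cite{Su}. It does not distinguish between $k$ and its algebraic closure. For algebraically closed $k$ the theorem is due to Geisser \cite[Thm.~3.1]{Ge}; see also \cite{Re}. The resulting duality theorem is the input for the $p$-part of the Hurewicz theorem of Geisser and Schmidt \cite{GS}. For smooth curves and $n=1$, Theorem~\ref{main} amounts to Grothendieck's theorem that the Brauer group vanishes \cite{Gr}. The new content is the $p$-part over imperfect fields.

This case is of a different nature. If $k$ is algebraically closed, then $\CH_0(X,i,\Z/p^r)$ is finite and dual to $H^i_\et(X,\Z/p^r)$, so it sees only the unit root part of the cohomology. But the separable closure of a function field is imperfect, and over such a field Mumford's phenomenon \cite{Mu} survives modulo $p$: regular differential forms produce non-trivial zero-cycles. With rational coefficients, Bloch's conjecture \cite{Bl1} and its generalizations predict that forms account for all zero-cycles; for complex surfaces with $p_g=0$ a proof was announced in \cite{OAI}. Theorem~\ref{main} gives the mod $p$ counterpart in every dimension. We write $A_0$ for the degree zero part of $\CH_0$.

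\begin{theorem}\label{bloch}
Let $X$ be smooth, proper and connected over an algebraically closed field $k_0$ of characteristic $p$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $H^0(X,\Omega^a_{X})=0$ for all $a>0$.
\item[\rm(ii)] $A_0(X_K)$ is $p$-divisible for every separably closed field $K\supset k_0$.
\end{itemize}
\end{theorem}

That (ii) implies (i) is Totaro's argument \cite[Lemma~2.2]{To}, and the point is the converse. For ordinary varieties we obtain a closed formula for Suslin's algebraic singular homology:

\begin{theorem}\label{ordinary}
Let $X$ be smooth, projective, connected and ordinary over $k_0$, and put $h^{a,i}=\dim H^i(X,\Omega^a_X)$. For every separably closed field $K\supset k_0$,
\[
H_i^S(X_K,\Z/p)\;\cong\;\bigoplus_{a\ge0}\big(K_a^M(K)/p\big)^{\oplus h^{a,i}} .
\]
\end{theorem}

If $K$ is algebraically closed, only the summand $a=0$ remains, and for $i=1$ it is the group $\pi_1^{ab}(X)/p$ of \cite{GS}. For an ordinary K3 surface the formula gives $A_0(X_K)/p\cong K_2(K)/p$. We also obtain the vanishing of unramified cohomology above the dimension, and a Quillen--Lichtenbaum bound at $p$ which does not depend on $[k:k^p]$ (Corollary~\ref{unram}).

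\medskip
Over an algebraically closed field one can argue one function field $L$ at a time, because $H^1(L,\nu_1^n)=0$ for $n\ge\trdeg(L/k)$ \cite{KK}. For imperfect $k$ this fails already for $L=k(t)$, and Theorem~\ref{main} is false for the affine line. We show instead that the classes which are locally trivial on a proper model of $L$ vanish, in all degrees (Theorem~\ref{vanishing}).

As in the proofs of Suslin's rigidity theorem, the problem is reduced to curves. A proper curve has $p$-cohomological dimension one. Hence a class which is locally trivial over such a curve is a sum of traces of products $\chi\cup x$, where $\chi$ is an \emph{unramified} character of order $p$ (Section~\ref{loctriv}). It therefore suffices to prove $\chi\cup\{g_1,\dots,g_n\}=0$ for every symbol of length at least the dimension. If the $g_i$ define a finite morphism to $(\P^1)^n$, this follows by induction from the vanishing of the Brauer group of a curve over a strictly henselian base (Section~\ref{curves}). A moving lemma shows that every symbol is a combination of traces of such symbols (Section~\ref{moving}). Its first step is a tropical compactification \cite{Te}, which plays the role of the blow-ups of faces in \cite{Bl2}. Resolution of singularities is not used.

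\section{Locally trivial classes}\label{loctriv}

In Sections \ref{loctriv}--\ref{proof}, $k$ is a separably closed field of characteristic $p>0$. Cohomology is \'etale unless another topology is indicated.

For a field $L$ of characteristic $p$ we put
\[
\{f_1,\dots,f_n\}=\dlog f_1\wedge\dots\wedge\dlog f_n\in\Omega^n_L,
\]
and we let $\nu^n(L)$ be the group generated by these symbols. By the theorem of Bloch, Gabber and Kato \cite[\S2]{BK}, it is isomorphic to $K^M_n(L)/p$, and it is the kernel of $1-C^{-1}\colon\Omega^n_L\to\Omega^n_L/d\Omega_L^{n-1}$. Thus $\nu^n=\nu^n_1$ is an \'etale sheaf of $\F_p$-vector spaces on $\Spec L$. We have $H^1(L,\nu^1)={}_p\Br(L)$, and for $\chi\in H^1(L,\F_p)$ the product $\chi\cup\{f\}$ is, up to sign, the class of the cyclic algebra $(\chi,f)$. For a finite \'etale $L$-algebra $E$ we write $\Tr_{E/L}$ for the corestriction. It commutes with base change and satisfies the projection formula.

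\begin{definition}
A \emph{local base} is the henselization of a $k$-scheme of finite type at a closed point.
\end{definition}

A local base $S$ is excellent and strictly henselian. Let $Z$ be proper over $S$, with closed fibre $Z_0$. Every closed point $z$ of $Z$ lies in $Z_0$, and the henselization $Z_{(z)}$ is again a local base. For a torsion sheaf $F$ we have $H^i(Z,F)=H^i(Z_0,F)$ by proper base change \cite[XII 5.5]{SGA4}. This has two consequences.
\begin{itemize}
\item[(P1)] A torsion sheaf on $Z$ whose stalks at all closed points are zero has no cohomology.
\item[(P2)] If $\dim Z_0\le1$, then $H^i(Z,F)=0$ for $i\ge2$ and every sheaf $F$ of $\F_p$-vector spaces \cite[X 5.2]{SGA4}.
\end{itemize}

Now let $C\subset\P^1_S$ be an integral closed subscheme, let $L$ be a field containing the function field $k(C)$, and let $\eta\colon\Spec L\to C$ be the resulting morphism. Let $M$ be an \'etale sheaf of $\F_p$-vector spaces on $\Spec L$. We say that $\beta\in H^1(L,M)$ is \emph{locally trivial over $C$} if it vanishes on $\Spec L\times_CC_{(c)}$ for every closed point $c$ of $C$. Since the support of a section of $R^1\eta_*M$ is closed, the exact sequence
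\begin{equation}\label{leray}
0\lang H^1(C,\eta_*M)\lang H^1(L,M)\lang H^0(C,R^1\eta_*M)
\end{equation}
identifies $H^1(C,\eta_*M)$ with the group of locally trivial classes.

\begin{lemma}\label{structure}
Every class which is locally trivial over $C$ is a finite sum of classes
\[
\Tr_{L'/L}(\chi\cup x).
\]
Here $C'\to C$ is a finite, generically \'etale covering with $C'$ integral, $L'$ is a factor of $L\otimes_{k(C)}k(C')$, and $\chi\in H^1(C',\F_p)$, $x\in H^0(L',M)$.
\end{lemma}

\begin{proof}
Consider the pairs $(W,x)$, where $\pi\colon W\to C$ is \'etale with $W$ affine and $x\in(\eta_*M)(W)$. They define a surjection $\bigoplus_{(W,x)}\pi_!\F_p\to\eta_*M$. By (P2) it induces a surjection on $H^1$. Hence it suffices to treat the image of a class $\xi\in H^1(C,\pi_!\F_p)$ for a single pair $(W,x)$.

By Zariski's main theorem, $W$ is a dense open subscheme of a scheme $\overline W$ which is finite over $C$, and the two have the same generic fibre. The map from $\pi_!\F_p$ to the direct image of the constant sheaf on $\overline W$ sends $\xi$ to a class $\chi\in H^1(\overline W,\F_p)$. Write $\Spec L\times_CW=\Spec E$, so that $x\in H^0(E,M)$. The sheaf $\eta^*\pi_!\F_p$ is induced from the constant sheaf on $\Spec E$, and its map to $M$ is multiplication by $x$ followed by the trace. So the image of $\xi$ in $H^1(L,M)$ is $\Tr_{E/L}(\chi\cup x)$. Now decompose $E$ into fields, and take for $C'$ the irreducible components of $\overline W$.
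\end{proof}

\section{The case of curves and of products of lines}\label{curves}

Throughout this section $S$ is a local base. Morphisms $g$ from an integral scheme to $\P^1_S$ are assumed not to be identically $0$ or $\infty$, and we regard them as non-zero rational functions.

\begin{proposition}\label{curvecase}
Let $C$ be integral, let $g\colon C\to\P^1_S$ be finite, and let $\chi\in H^1(C,\F_p)$. Then $\chi\cup\{g\}=0$ in $H^1(k(C),\nu^1)$.
\end{proposition}

\begin{proof}
Let $\pi\colon C'\to C$ be the torsor defined by $\chi$, with generator $\sigma$, and let $E$ be its algebra of rational functions. The class in question is that of
\[
A=\bigoplus_{i=0}^{p-1}E\tau^i,\qquad \tau e=\sigma(e)\tau,\quad\tau^p=g .
\]
We first extend $A$ to an Azumaya algebra on $C$. The Cartier divisors $\Sigma_0=g^{-1}(0)$ and $\Sigma_\infty=g^{-1}(\infty)$ are finite over $S$, so the torsor has sections over them. Their images are effective Cartier divisors $\Sigma'_0$, $\Sigma'_\infty$ on $C'$, with norms $\Sigma_0$, $\Sigma_\infty$. Put $\mathcal N=\cO_{C'}(\Sigma'_0-\Sigma'_\infty)\subset E$, and let $\mathcal A\subset A$ be the sheaf of algebras on $C$ generated by $\pi_*\cO_{C'}$ and $(\pi_*\mathcal N)\tau$. Zariski locally on $C$, the module $\pi_*\mathcal N$ has a generator $h$, and $(h\tau)^p=N(h)\,g$ is a unit. So $\mathcal A$ is locally the cyclic algebra attached to $\pi$ and a unit. Hence it is an Azumaya algebra.

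Every Azumaya algebra on $C$ is split. This is the theorem of Artin and Grothendieck, in the form given in \cite[\S1]{CTOP}, and we recall the reason. The closed fibre $C_0$ is proper of dimension at most one over a separably closed field, so $\Br(C_0)=0$ by \cite[Cor.~5.8]{Gr}. A splitting module lifts to all infinitesimal neighbourhoods of $C_0$, because the obstructions lie in $H^2$ of coherent sheaves on $C_0$. Grothendieck's existence theorem and Artin approximation then give a splitting module on $C$.
\end{proof}

\begin{proposition}\label{cube}
Let $Z$ be integral with function field $L$, and let
\[
(g_1,\dots,g_n)\colon Z\lang(\P^1)^n_S
\]
be finite. Then $\chi\cup\{g_1,\dots,g_n\}=0$ in $H^1(L,\nu^n)$ for every $\chi\in H^1(Z,\F_p)$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all local bases at once. If $n=0$, then $Z$ is strictly henselian and $\chi=0$.

Let $n\ge1$, let $C\subset\P^1_S$ be the image of $g_1$, and put $\beta=\chi\cup\{g_2,\dots,g_n\}$. For a closed point $c$ of $C$, the scheme $\Spec L\times_CC_{(c)}$ is the disjoint union of the generic points of the finitely many irreducible components of $Z\times_CC_{(c)}$. Each component is finite over $(\P^1)^{n-1}_{C_{(c)}}$ via $(g_2,\dots,g_n)$. By the induction hypothesis over the local base $C_{(c)}$, the class $\beta$ is therefore locally trivial over $C$.

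By Lemma~\ref{structure}, $\beta$ is a sum of classes $\Tr_{L'/L}(\chi'\cup x)$, with $\chi'\in H^1(C',\F_p)$ and $C'$ finite over $C$. The projection formula gives
\[
\{g_1\}\cup\Tr_{L'/L}(\chi'\cup x)=\Tr_{L'/L}\big((\{g_1\}\cup\chi')\cup x\big),
\]
and $\{g_1\}\cup\chi'$ vanishes already over $k(C')$ by Proposition~\ref{curvecase}. Hence $\{g_1\}\cup\beta=0$.
\end{proof}

\section{The moving lemma}\label{moving}

Let $Y$ be an integral projective $k$-scheme of dimension at most $n$, with function field $L$.

\begin{definition}
An element of $\nu^n(L)$ is \emph{elementary} if it is of the form
\[
\Tr_{k(Y')/L}\{g_1,\dots,g_n\},
\]
where $Y'\to Y$ is a generically \'etale morphism from an integral projective $k$-scheme, and the functions $g_i\in k(Y')^\times$ define a finite morphism $Y'\to(\P^1)^n_k$.
\end{definition}

\begin{proposition}\label{movinglemma}
The group $\nu^n(L)$ is generated by elementary elements.
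\end{proposition}

For $n=0$ this is clear, so let $n\ge1$. We may replace $Y$ by any projective model of $L$ which dominates it. Since $k$ is infinite, a non-empty open subset of an affine space of sections has $k$-rational points. This is how we use the word ``general''.

A finite family $(D_a)$ of effective Cartier divisors on $Y$ is \emph{in good position} if
\[
\dim\bigcap_{a\in I}D_a\le n-|I|
\]
for all sets of indices $I$; for $|I|>n$ the intersection has to be empty. Good position is preserved if we add to the family the divisor of a general section of a globally generated line bundle. It is also preserved if we pass to positive linear combinations of disjoint subfamilies.

A line bundle is \emph{large} if it is the product of a globally generated line bundle and the $n$-th power of a very ample one. If $V\subset Y_{\bar k}$ is irreducible of positive dimension, then vanishing on $V$ imposes at least $n+1$ linear conditions on the sections of a large line bundle. Indeed, the products $s\,h_0^{n-i}h_1^i$ for $0\le i\le n$ are linearly independent on $V$ as soon as $s\neq0$ on $V$ and $h_1/h_0$ is not constant on $V$.

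\begin{lemma}\label{tropical}
Let $f_1,\dots,f_n\in L^\times$. After replacing $Y$ by a projective model dominating it and multiplying the $f_i$ by $p$-th powers, there is a family $(D_a)$ in good position such that all $\cO(D_a)$ are large and
\[
\dv(f_i)=\sum_am_{ia}D_a,\qquad m_{ia}\in\Z,
\]
as Cartier divisors.
\end{lemma}

\begin{proof}
Embed $Y$ in $\P^N$ so that it lies in no coordinate hyperplane. The coordinates and the $f_i$ map the generic point of $Y$ to the torus $\mathbb G_m^{N+n}$. Let $Y^\circ$ be the closure of its image. Choose a smooth projective fan $\Sigma$ which refines the fan of $\P^N\times(\P^1)^n$, and such that the tropicalization of $Y^\circ$ is the support of a subfan. Let $Y_1$ be the closure of $Y^\circ$ in the toric variety of $\Sigma$. It is a projective model of $L$ dominating $Y$. The intersection of $Y_1$ with the orbit of a cone $\sigma$ is empty or of dimension $\dim Y-\dim\sigma$; see \cite{Te} and \cite[Prop.~6.4.7]{MS}. (This can be checked over $\bar k$, because $Y_{1,\bar k}\to Y_1$ is a homeomorphism.) So the toric prime divisors cut out a family $(B_a)$ in good position on $Y_1$. As $f_i$ is the restriction of a character, $\dv(f_i)=\sum_a e_{ia}B_a$ with $e_{ia}\in\Z$.

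Choose a line bundle $H$ on $Y_1$ such that $H$ and all $\cO(B_a)\otimes H^p$ are large, and choose general sections $h_a,h'_a$ of $H$. The divisors $B_a+p\dv(h_a)$ and $\dv(h'_a)$ together form a family in good position. The divisor of $f_i\prod_a(h_a/h_a')^{pe_{ia}}$ is a linear combination of them.
\end{proof}

Now let $\mathcal L_1,\dots,\mathcal L_r$ be large line bundles, and let $m_1,\dots,m_r$ be positive integers with sum $n$. Consider a system $s=(s_{bj})$ of non-zero sections, with $s_{bj}\in H^0(Y,\mathcal L_b)$ for $0\le j\le m_b$. We call the $s_{b0}$ its \emph{denominators} and the other sections its \emph{numerators}, and we put
\[
\{s\}=\bigwedge_{b=1}^r\Big\{\frac{s_{b1}}{s_{b0}},\dots,\frac{s_{bm_b}}{s_{b0}}\Big\}\in\nu^n(L).
\]
Let $T=\prod_b\P^{m_b}$, with homogeneous coordinates $t_{bj}$, and let $\Gamma_s\subset Y\times T$ be defined by the equations $s_{bj}t_{bj'}=s_{bj'}t_{bj}$. We call $s$ \emph{admissible} if $\Gamma_s\to T$ is finite. Since $Y$ and $T$ are proper, this is an open condition on $s$.

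\begin{lemma}\label{generic}
If the divisors of the denominators are in good position, then $s$ is admissible for a general choice of the numerators.
\end{lemma}

\begin{proof}
Fix $t\in T(\bar k)$, and let $J=\{b\mid t_{b0}=0\}$. For $b\notin J$ put $j(b)=0$, and for $b\in J$ choose $j(b)$ with $t_{bj(b)}\ne0$. The fibre of $\Gamma_s$ over $t$ is cut out of
\[
V_0=\bigcap_{b\in J}\dv(s_{b0})
\]
by the sections
\[
s_{bj}-\frac{t_{bj}}{t_{bj(b)}}\,s_{bj(b)},\qquad j\ne0,\,j(b).
\]
There are $c=n-|J|$ of these sections, say $\sigma_1,\dots,\sigma_c$, and $\dim V_0\le c$. The map which sends the numerators to $(\sigma_1,\dots,\sigma_c)$ is a surjective affine linear map.

Put $V_l=V_{l-1}\cap\{\sigma_l=0\}$. If $\dim V_c>0$, then for some $l$ the section $\sigma_l$ vanishes on a component of $V_{l-1}$ of positive dimension. For fixed $\sigma_1,\dots,\sigma_{l-1}$ this is a condition of codimension at least $n+1$ on $\sigma_l$. Hence the numerators for which the fibre over $t$ is infinite form a set of codimension at least $n+1$. As $\dim T=n$, a general choice of numerators lies in none of these sets.
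\end{proof}

\begin{lemma}\label{roots}
If $s$ is admissible, then $\{s\}$ is a sum of elementary elements.
\end{lemma}

\begin{proof}
Fix distinct elements $c_0,\dots,c_n\in\overline\F_p\subset k$. For each $b$, let $P_b$ be the polynomial over $L$ of degree at most $m_b$ with
\[
P_b(c_j)=s_{bj}/s_{b0},\qquad 0\le j\le m_b .
\]
Multiplying the numerators by elements of $\overline\F_p^{\,\times}$ changes neither $\{s\}$ nor admissibility. We may therefore assume that $P_b$ has $m_b$ distinct roots $\rho_{b1},\dots,\rho_{bm_b}$ in a separable closure $L^s$. Put $\ell_j(u)=(c_j-u)/(c_0-u)$ for $j\ge1$. Then
\[
s_{bj}/s_{b0}=\prod_l\ell_j(\rho_{bl}).
\]
We expand the $b$-th factor of $\{s\}$ by multilinearity. For $\rho\in L^s$, the form $\dlog\ell_j(\rho)$ is a multiple of $d\rho$. So the terms in which a root occurs twice vanish, and we obtain
\begin{equation}\label{sym}
\Big\{\frac{s_{b1}}{s_{b0}},\dots,\frac{s_{bm_b}}{s_{b0}}\Big\}
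=\sum_{\sigma\in\mathfrak S_{m_b}}\big\{\ell_1(\rho_{b\sigma(1)}),\dots,\ell_{m_b}(\rho_{b\sigma(m_b)})\big\}.
\end{equation}

Let $E$ be the finite \'etale $L$-algebra whose $L^s$-points are the simultaneous orderings of the roots of all $P_b$, and let $u_{bj}\in E$ be the tautological roots. By \eqref{sym}, $\{s\}$ is the trace from $E$ to $L$ of the symbol with the $n$ entries $\ell_j(u_{bj})$.

Let $E'$ be a factor of $E$. Map $\Spec E'$ to $Y\times(\P^1)^n$ by means of the $u_{bj}$, and let $Y'$ be the closure of the image. Its function field is $E'$. The formula $t_{bj}=\prod_l(c_j-u_{bl})$ defines a morphism $(\P^1)^n\to T$: each $u_{bl}$ equals at most one $c_j$, so the $m_b+1$ homogenized products have no common zero. The generic point of $Y'$ lies in $\Gamma_s\times_T(\P^1)^n$, hence so does $Y'$. Thus $Y'\to(\P^1)^n$ is finite. Since the $\ell_j$ are automorphisms of $\P^1$, the contribution of $E'$ is elementary.
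\end{proof}

\begin{proof}[Proof of Proposition~\ref{movinglemma}]
Let a symbol $\{f_1,\dots,f_n\}$ be given. We may assume that the conclusion of Lemma~\ref{tropical} holds. Let $y_a$ be the canonical section of $\mathcal M_a=\cO(D_a)$. Then $\theta_i=f_i^{-1}\prod_ay_a^{m_{ia}}$ is a nowhere vanishing section of $\bigotimes_a\mathcal M_a^{m_{ia}}$. Fix a large line bundle $H$, and put $\mathcal N_i=H\otimes\bigotimes_{m_{ia}>0}\mathcal M_a^{m_{ia}}$. For $1\le i\le n$ choose non-zero sections
\[
z_{ia}\in H^0(Y,\mathcal M_a),\qquad z_i\in H^0(Y,H),\qquad w_i\in H^0(Y,\mathcal N_i).
\]
Then
\[
\alpha_i=z_i\prod_{m_{ia}>0}z_{ia}^{m_{ia}}\qquad\text{and}\qquad
\alpha'_i=\theta_i\,z_i\prod_{m_{ia}<0}z_{ia}^{-m_{ia}}
\]
are sections of the large line bundle $\mathcal N_i$, and
\[
f_i=\Big(\frac{w_i}{\alpha'_i}\Big)\Big(\frac{w_i}{\alpha_i}\Big)^{-1}\prod_a\Big(\frac{z_{ia}}{y_a}\Big)^{-m_{ia}} .
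\]
So $\{f_1,\dots,f_n\}$ is a linear combination of finitely many symbols whose $i$-th entry is one of $w_i/\alpha_i$, $w_i/\alpha'_i$ and $z_{ia}/y_a$. Collecting the entries with the same denominator $y_a$, we write each of these symbols as $\pm\{s\}$ for a system $s$ as above.

Consider one such system. For general $z_{ia}$ and $z_i$, the $D_a$ together with the divisors of all $z_{ia}$ and $z_i$ are in good position. Hence so are the divisors of the denominators of $s$. The numerators of $s$ are distinct members of the list $(z_{ia},w_i)$. They do not enter into the denominators of $s$, because a section with first index $i$ can occur only in the $i$-th entry. By Lemma~\ref{generic}, the choices of $(z_{ia},z_i,w_i)$ for which $s$ is admissible form a non-empty open set. So we can make all of the finitely many systems admissible at once, and Lemma~\ref{roots} applies.
\end{proof}

\section{Proof of the main theorem}\label{proof}

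For an integral scheme $Z$ over $k$ with generic point $\eta\colon\Spec k(Z)\to Z$, we put
\[
\cV^n_Z=\eta_*\nu^n .
\]
This is the underived direct image on the \'etale site. Theorem~\ref{main} will follow from

\begin{theorem}\label{vanishing}
Let $Z$ be integral and proper over a local base $S$, and let $L$ be its function field. If\/ $\trdeg(L/k)\le n$, then $H^i(Z,\cV^n_Z)=0$ for all $i>0$.
\end{theorem}

We begin with a remark on direct images. Let $f\colon Z\to Y$ be a morphism of proper $S$-schemes, and let $y$ be a closed point of $Y$. The formation of $\eta_*$ commutes with the pro-\'etale base change $Y_{(y)}\to Y$. Hence
\[
(R^if_*\cV^n_Z)_y=\bigoplus_VH^i(V,\cV^n_V),
\]
where $V$ runs through the irreducible components of $Z\times_YY_{(y)}$. These are proper over the local base $Y_{(y)}$, and their function fields are algebraic over $L$. If Theorem~\ref{vanishing} is known for all such $V$ and $y$, then (P1) and the Leray spectral sequence give
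\begin{equation}\label{push}
H^i(Z,\cV^n_Z)=H^i(Y,f_*\cV^n_Z).
\end{equation}

\medskip\noindent
\emph{Step 1}: If $Z$ is projective over $S$, then $\chi\cup x=0$ in $H^1(L,\nu^n)$ for all $\chi\in H^1(Z,\F_p)$ and $x\in\nu^n(L)$.

\medskip\noindent
We may assume that $x$ is a symbol. Embed $Z$ in $\P^N_S$. Let $L_0\subset L$ be the field generated over $k$ by the entries of $x$ and the ratios of the non-zero homogeneous coordinates. Choose a projective model $Y$ of $L_0$ on which these coordinates define a morphism $Y\to\P^N_k$. We have $\dim Y\le n$. By Proposition~\ref{movinglemma} we may assume that $x$ is the image of an elementary element $\Tr_{k(Y')/L_0}\{g_1,\dots,g_n\}$. Then
\[
\chi\cup x=\sum_{L'}\Tr_{L'/L}\big(\chi\cup\{g_1,\dots,g_n\}\big),
\]
where $L'$ runs through the factors of $k(Y')\otimes_{L_0}L$.

Let $Z'$ be the closure of the image of $\Spec L'$ in $Y'\times_kS$. It is finite over $(\P^1)^n_S$. The morphism $Y'\times_kS\to\P^N_S$ maps it to $Z$, so $\chi$ pulls back to $H^1(Z',\F_p)$. By Proposition~\ref{cube}, every summand is zero.

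\medskip\noindent
\emph{Step 2}: Theorem~\ref{vanishing} holds if $Z$ is projective over $S$.

\medskip\noindent
We use induction on $e=\dim Z_0$, for all local bases at once. If $e=0$, then $Z$ is strictly henselian and there is nothing to prove.

Let $e\ge1$ and embed $Z$ in $\P^N_S$. Choose general linear forms $y,z$ with coefficients in $k$. Then no non-trivial $\bar k$-linear combination of $y$ and $z$ vanishes on an $e$-dimensional component of $Z_0$. If $e=1$, they have no common zero on $Z_0$, hence none on $Z$. Let $Z'\subset Z\times_S\P^1_S$ be the closure of the graph of $y/z$, let $C\subset\P^1_S$ be its image, and consider the projections
\[
Z\stackrel{\rho}{\longleftarrow}Z'\stackrel{f}{\lang}C .
\]
The fibres of $f$ over closed points have dimension at most $e-1$. The same holds for $\rho$: its fibres have dimension at most one, and it is an isomorphism if $e=1$. By the induction hypothesis we may apply \eqref{push} to both maps. This gives
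\[
H^i(Z,\cV^n_Z)=H^i(Z',\cV^n_{Z'})=H^i(C,\eta_*\nu^n),
\]
where now $\eta\colon\Spec L\to C$.

For $i\ge2$ this group is zero by (P2). For $i=1$, by \eqref{leray} and Lemma~\ref{structure}, it is a subgroup of $H^1(L,\nu^n)$ whose elements are sums of classes $\Tr_{L'/L}(\chi\cup x)$. Here $\chi\in H^1(C',\F_p)$, and $L'$ is the function field of an irreducible component of $Z'\times_CC'$. This component is projective over $S$, the class $\chi$ pulls back to it, and $L'$ is finite over $L$. So $\chi\cup x=0$ by Step~1.

\medskip\noindent
\emph{Step 3}: Theorem~\ref{vanishing} holds in general.

\medskip\noindent
By Chow's lemma there is a projective birational morphism $Z'\to Z$ with $Z'$ integral and projective over $S$. Step~2 allows us to apply \eqref{push} to it. Hence $H^i(Z,\cV^n_Z)=H^i(Z',\cV^n_{Z'})$, and this is zero for $i>0$ by Step~2. \qed

\begin{proof}[Proof of Theorem~\ref{main}]
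By the localization theorem \cite{Bl2}, \cite{Le}, the higher Chow groups of $X$ are the Zariski hypercohomology of $z_q(-,\bullet)$. So we have to show that the cone $\mathcal C$ of
\[
R\Gamma_\Zar\big(X,z_q(-,\bullet)\big)\lang R\Gamma_\et\big(X,z_q(-,\bullet)\big)
\]
is acyclic. It suffices to show this for $\mathcal C/p$ and for $\mathcal C[1/p]$.

Let $F_s\subset z_q(-,\bullet)$ be the subcomplex generated by the cycles whose image in the base has closure of dimension at most $s$. For an affine \'etale $U\to X$, localization gives a natural quasi-isomorphism
\[
(F_s/F_{s-1})(U)\lang\bigoplus_{u}z_q(\Spec k(u),\bullet),
\]
where $u$ runs through the points of $U$ of dimension $s$; compare \cite[\S2]{Ge}. By the theorem of Geisser and Levine \cite{GL}, the summand at $u$ has mod $p$ homology only in degree $s-q$, where it is $K^M_{s-q}(k(u))/p=\nu^{s-q}(k(u))$. In both topologies we therefore have
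\[
(F_s/F_{s-1})/p\;\cong\;\bigoplus_{Z}\cV^{\,s-q}_Z[s-q],
\]
where $Z$ runs through the integral closed subschemes of $X$ of dimension $s$. On the Zariski site each $\cV_Z^{s-q}$ is flasque. On the \'etale site it has no higher cohomology by Theorem~\ref{vanishing} with $S=\Spec k$, since $s-q\ge s$. The global sections are the same, and the filtration is finite. Hence $\mathcal C/p$ is acyclic.

The morphism $X_{\bar k}\to X$ is a universal homeomorphism. It identifies the Zariski sites and the \'etale sites, and it identifies the cycle complexes after inverting $p$. Both sites have finite cohomological dimension, so hypercohomology commutes with inverting $p$. Thus $\mathcal C[1/p]$ is acyclic by the case of an algebraically closed field \cite[Thm.~3.1]{Ge}. (The Beilinson--Lichtenbaum conjecture assumed there is now a theorem of Rost and Voevodsky.)

Finally, let $X$ be smooth of pure dimension $d$. Then $X$ is a limit of smooth $\F_p$-schemes with flat affine transition maps. So \cite[Thm.~8.5]{GL} gives $z_{d-n}(-,\bullet)/p^r\cong\nu_r^n[n]$ in both topologies, and the last assertions follow.
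\end{proof}

\begin{remark}
Neither hypothesis can be dropped. If $k$ is imperfect, then $H^1_\et(\A^1_k,\nu^1)={}_p\Br(\A^1_k)$ is non-zero, whereas $H^1_\Zar(\A^1_k,\nu^1)=0$. So properness is needed. If $E$ is an ordinary elliptic curve, then $H^1_\Zar(E,\Z/p)=0$ and $H^1_\et(E,\Z/p)\ne0$. By the projective bundle formula, the theorem therefore fails for $X=E\times\P^{d-1}$ and $n=d-1$.
\end{remark}

\section{Comparison with Hodge cohomology}\label{hodge}

Let $X$ be smooth, proper and connected of dimension $d$ over an algebraically closed field $k_0$ of characteristic $p$, and let $K\supset k_0$ be separably closed. We write $\Omega^n$, $Z^n$ and $B^n$ for the sheaves of absolute forms, closed forms and exact forms on $X_K$. Pushed forward to $X$, the de Rham complex of $X_K$ is
\begin{equation}\label{kuenneth}
\Omega^\bullet=\Omega^\bullet_X\otimes_{k_0}\Omega^\bullet_K .
\end{equation}
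On the \'etale site of $X_K$ we have the standard exact sequences
\begin{gather}
0\lang\nu^n\lang\Omega^n\xrightarrow{\;\pi-C^{-1}\;}\Omega^n/B^n\lang0,\label{as1}\\
0\lang\nu^n\lang Z^n\xrightarrow{\;1-C\;}\Omega^n\lang0,\label{as2}
\end{gather}
where $\pi$ is the projection and $C$ is the Cartier operator. All terms other than $\nu^n$ are quasi-coherent over $\cO^p$, so their Zariski and \'etale cohomology agree.

\begin{proof}[Proof of Theorem~\ref{bloch}]
Assume (i), and let $d\ge1$. Chow groups commute with filtered unions of fields. So we may assume that $K$ is the separable closure of a finitely generated extension of $k_0$. Then $[K:K^p]$ is finite, and the cohomology groups of $\Omega^d$ and $\Omega^d/B^d$ are finite dimensional over $K^p$.

By Serre duality, $H^d(X,\Omega_X^j)=0$ for $j<d$. Hence \eqref{kuenneth} gives
\[
H^d(X_K,\Omega^{d-1})=0,\qquad H^d(X_K,\Omega^d)\cong K .
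\]
Since $H^d$ is right exact, $H^d(X_K,B^d)=0$. Therefore the $K^p$-linear map $\pi$ is surjective on $H^{d-1}$ and bijective on $H^d$. On the other hand, $C^{-1}(c\omega)=c^pC^{-1}(\omega)$ for $c\in K$.

Choose a $K^p$-linear section $\lambda$ of $\pi$ on $H^{d-1}$. Then $1-C^{-1}\lambda$ is the map on rational points of an \'etale isogeny of a vector group over the separably closed field $K^p$. So it is surjective, and hence $\pi-C^{-1}$ is surjective on $H^{d-1}$. On $H^d\cong K$, the kernel of $\pi-C^{-1}$ is the set of solutions of an equation $c=bc^p$. By \eqref{as1}, the group $H^d_\et(X_K,\nu^d)$ therefore has at most $p$ elements. By Theorem~\ref{main} it is isomorphic to $\CH_0(X_K)/p=\Z/p\oplus A_0(X_K)/p$. This proves (ii).

For the converse we follow \cite[Lemma~2.2]{To}. Let $0\neq\omega\in H^0(X,\Omega^a_X)$ with $a>0$, and let $K$ be a separable closure of $k_0(X)$. Correspondences act on global forms \cite{CR}. This gives a homomorphism $\CH_0(X_K)\to\Omega^a_K$ which sends a rational point $x$ to $x^*\omega$. It maps the difference of the generic point and a constant point to $\omega\ne0$. As $\Omega^a_K$ is killed by $p$, we conclude that $A_0(X_K)/p\ne0$.
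\end{proof}

\begin{corollary}
Suppose that $A_0(X_F)=0$ for every algebraically closed field $F\supset k_0$; for example, $X$ may be rationally chain connected. Then $A_0(X_K)=0$ for every separably closed $K\supset k_0$ if and only if $H^0(X,\Omega_X^a)=0$ for all $a>0$.
\end{corollary}

\begin{proof}
By the decomposition of the diagonal \cite{BS}, the group $A_0(X_K)$ has finite exponent. It is $p$-primary, because it dies in a purely inseparable extension. So it vanishes if and only if it is $p$-divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordinary}]
For $X$ smooth and projective and $T$ smooth over $k_0$, duality for smooth projective varieties \cite[App.~B]{HK} and the comparison theorem \cite{Vo} give
\[
\Hom_{\mathrm{DM}^{\mathrm{eff}}(k_0)}\big(M(T)[i],M(X)/p\big)\cong\CH^d(T\times X,i,\Z/p).
\]
We pass to the limit over a system of such $T$ with limit $\Spec K$, and apply Theorem~\ref{main}. This yields
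\begin{equation}\label{suslin}
H_i^S(X_K,\Z/p)\cong\CH_0(X_K,i,\Z/p)\cong H^{d-i}_\et(X_K,\nu^d).
\end{equation}

That $X$ is ordinary means that $H^j(X,B^i_X)=0$ for all $i,j$. By \cite[Prop.~7.3]{BK} we then have isomorphisms
\begin{equation}\label{ord}
H^j_\et(X,\nu^i)\otimes_{\F_p}k_0\cong H^j(X,Z^i_X)\cong H^j(X,\Omega^i_X).
\end{equation}
For the closed forms in the tensor product \eqref{kuenneth} there is an exact sequence
\[
0\lang\bigoplus_aZ_X^{n-a}\otimes_{k_0}Z^a_K\lang Z^n\xrightarrow{\;d\otimes1\;}\bigoplus_aB_X^{n+1-a}\otimes_{k_0}B^a_K\lang0 .
\]
Indeed, on a closed form, $d\otimes1$ and $1\otimes d$ agree up to signs. So their values lie in $B_X\otimes B_K$, and if one of them vanishes, then so does the other. Moreover, $d(\alpha\otimes\beta)$ is mapped to $\pm\, d\alpha\otimes d\beta$.

The last term of this sequence has no cohomology. By \eqref{ord}, the map induced by $1-C$ on $H^j$ in \eqref{as2} is therefore the direct sum over $a$ of the maps
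\[
1\otimes(1-C)\colon\ H^j_\et(X,\nu^{n-a})\otimes_{\F_p}Z^a_K\lang H^j_\et(X,\nu^{n-a})\otimes_{\F_p}\Omega^a_K .
\]
Here we use that $C$ is multiplicative and fixes logarithmic forms. As $K$ is separably closed, $1-C\colon Z^a_K\to\Omega^a_K$ is surjective, with kernel $K_a^M(K)/p$. Hence
\[
H^j_\et(X_K,\nu^n)\cong\bigoplus_aH^j_\et(X,\nu^{n-a})\otimes_{\F_p}K^M_a(K)/p .
\]
By \eqref{ord} and Serre duality, $H^{d-i}_\et(X,\nu^{d-a})$ has dimension $h^{a,i}$. Together with \eqref{suslin} this gives the formula.
\end{proof}

We close with two consequences for varieties over the field $k$ itself. Let $\mathcal H^{n+1}(\Z/p^r(n))$ be the Zariski sheaf associated with $U\mapsto H^1_\et(U,\nu^n_r)$. Its global sections form the unramified cohomology group $H^{n+1}_{\mathrm{nr}}(X,\Z/p^r(n))$.

\begin{corollary}\label{unram}
Let $X$ be smooth and proper of pure dimension $d$ over a separably closed field $k$ of characteristic $p$.
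\begin{itemize}
\item[\rm(a)] For $n\ge d$ and all $j$ we have $H^j_\Zar(X,\mathcal H^{n+1}(\Z/p^r(n)))=0$. In particular, $H^{n+1}_{\mathrm{nr}}(X,\Z/p^r(n))=0$.
\item[\rm(b)] The map $K_i(X,\Z/p^r)\to K_i^\et(X,\Z/p^r)$ is bijective for $i\ge d-1$ and injective for $i=d-2$.
\end{itemize}
\end{corollary}

\begin{proof}
Noetherian affine $\F_p$-schemes have $p$-cohomological dimension at most one \cite[X 5.1]{SGA4}. So for every $n$ there is an exact triangle
\[
R\Gamma_\Zar(X,\nu^n_r)\lang R\Gamma_\et(X,\nu^n_r)\lang R\Gamma_\Zar\big(X,\mathcal H^{n+1}(\Z/p^r(n))\big)[-1],
\]
and (a) follows from Theorem~\ref{main}.

By \cite{GL}, the $n$-th homotopy sheaf of mod $p^r$ $K$-theory is $\nu^n_r$ in both topologies. The Postnikov filtration therefore gives a filtration of the cofibre of the map in (b). Its graded pieces are the complexes $R\Gamma_\Zar(X,\mathcal H^{n+1}(\Z/p^r(n)))[n-1]$, and it converges because both sites have finite cohomological dimension. By (a), only $n\le d-1$ contributes. So the cofibre has no homotopy in degrees greater than $d-2$.
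\end{proof}

The range in (b) is the same as for coefficients prime to $p$. The general bound of Clausen, Mathew and Morrow \cite{CMM}, which does not require properness, grows with $[k:k^p]$.

\end{document}
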